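\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\bF}{\mathbf F}
\newcommand{\Mean}{\mathbb M}

\title{The Subpacketization of Reed--Solomon Codes\\ with Asymptotically Optimal Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let an $(n,k)$ Reed--Solomon code with $r=n-k$ parities be defined over an extension of degree $l$ of a finite field. By the cut-set bound, repairing one node takes at least $(n-1)l/r$ symbols of the base field. We ask how large the subpacketization $l$ must be for a linear repair scheme to come within a factor $1+\eps$ of this bound. For every $r\ge2$, all sufficiently large $n$, and all sufficiently small $\eps$, we show that the least such $l$ satisfies
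\[
\log l=\Theta\Bigl(\min\Bigl\{\frac{\log^2r}{\eps},\ \ n\log r+\log\frac1\eps,\ \ n\log n\Bigr\}\Bigr),
\]
with absolute implied constants. The third term is the known cost of meeting the cut-set bound exactly. The first two are attained by a new construction, which works for every $r$ and every base field. For example, Chowdhury and Vardy obtained bandwidth $(n-1+3r)l/r$ with $l=s^{m+n-1}$ when $r=s^m$. We obtain this bandwidth for all $r$ with $l=2^{O(n\log^2r/r)}$, and we prove that the exponent is optimal up to a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $(n,k)$ Reed--Solomon (RS) code over a field $E$ stores the values of a polynomial of degree less than $k$ on $n$ nodes. If $E$ has degree $l$ over a subfield $F$, then each node holds $l$ symbols of $F$, and $l$ is the \emph{subpacketization}. The \emph{repair bandwidth} $b$ is the number of symbols of $F$ that the surviving nodes send, in the worst case, to rebuild one failed node. With $r=n-k$, the cut-set bound \cite{Dimakis} gives $b\ge(n-1)l/r$. We study codes having an $F$-linear repair scheme with
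\begin{equation}\label{near}
b\le(1+\eps)\frac{(n-1)l}{r}.
\end{equation}
Let $\ell(n,k,\eps)$ be the least subpacketization of such a code, over all finite fields $F$.

For fixed $r$ and growing $n$, Ye and Barg \cite{YB} achieved $\eps\to0$ with $l=r^n$. Chowdhury and Vardy \cite{CV} lowered this to $s^{m+n-1}$ when $r=s^m$, and a construction of Li, Wang, and Jafarkhani \cite{LWJ} gives $l=r^{O(r/\eps)}\log n$. Our main result determines the order of $\log\ell(n,k,\eps)$ throughout this regime.

\begin{theorem}\label{thm:tradeoff}
For every $r\ge2$ there is an $n_0$ such that, for $n\ge n_0$ and $0<\eps\le1/n_0$,
\[
\log\ell(n,n-r,\eps)=\Theta\Bigl(\min\Bigl\{\frac{\log^2r}{\eps},\ \ n\log r+\log\frac1\eps,\ \ n\log n\Bigr\}\Bigr).
\]
The implied constants do not depend on $r$, $n$, or $\eps$.
\end{theorem}

Table~\ref{tab} compares our results with earlier ones. The construction, stated precisely in Theorem~\ref{thm:upper}, holds for all parameters. In the tradeoffs of \cite{CV,LWJ}, the exponent $\log l$ is of order at least $r/\eps$ at the bandwidths shown in the table. We bring it down to $\log^2r/\eps$. The construction also shows that $l=r^{O(n)}$ is enough to make $\eps$ exponentially small in $n$.

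\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
\bf Result&\bf Repair Bandwidth&\bf Subpacketization&\bf Conditions\\\hline
Ye--Barg \cite{YB}&$(n+1)l/r$&$r^n$&\\\hline
Chowdhury--Vardy \cite{CV}&$(n-1+3r)l/r$&$s^{m+n-1}$&$r=s^m$\\\hline
Theorem~\ref{thm:upper}&$(n-1+3r)l/r$&$2^{O(n\log^2r/r)}$&$n$ large\\\hline\hline
Li--Wang--Jafarkhani \cite{LWJ}&\eqref{near}&$r^{O(r/\eps)}\log n$&$n$ large\\\hline
Guruswami--Jiang \cite{GJ}&\eqref{near}&$r^{O(1/\eps)}$&fixed rate, $n$ large\\\hline
Corollary~\ref{cor:upper}&\eqref{near}&$r^{O(\log r/\eps)}\log n$&$\eps\le1$\\\hline
Theorem~\ref{thm:lower}&\eqref{near}&at least $r^{\Omega(\log r/\eps)}$&$\frac{\log r}{n}\le\eps\le\frac1{n_0(r)}$\\\hline
\end{tabular}
\caption{Bandwidth guarantees and subpacketization of RS codes. The factor $\log n$ in our construction can be dropped over large base fields.}\label{tab}
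\end{table}

The lower bound, Theorem~\ref{thm:lower}, applies to every evaluation set and every linear repair scheme. MDS array codes achieve \eqref{near} with $l=r^{O(1/\eps)}$ \cite{RTGE}, so RS codes lose a factor of order at least $\log r$ in the exponent. Guruswami and Jiang \cite[Conjecture~I.6]{GJ} conjectured that $r^{\Theta(1/\eps)}$ is the right answer for RS codes in which each helper sends at most $(1+\eps)l/r$ symbols. Theorem~\ref{thm:lower} proves their lower bound for $1/n\le\eps\le1/n_0(r)$, and shows that for long codes its exponent is too small by a factor of order $\log r$. Our threshold $n_0(r)$ comes from a compactness argument and is not explicit. In particular, we do not settle the conjecture at fixed rate, which is the case emphasized in \cite{GJ}.

Section~\ref{sec:background} reviews related work and the description of linear repair that we use. Section~\ref{sec:upper} gives the construction. Section~\ref{sec:lower} derives the lower bound from a structural proposition, and then proves Theorem~\ref{thm:tradeoff}. The proposition is proved in Appendices~\ref{app:A} and~\ref{app:B}.

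\section{Background on Reed--Solomon Repair}\label{sec:background}

\subsection{Earlier work}

Guruswami and Wootters \cite{GW} showed that an RS code can be repaired with far fewer than $kl$ symbols. Tamo, Ye, and Barg \cite{TYB} constructed RS codes meeting the cut-set bound, and proved that this forces superexponential subpacketization. The exact minimum was found by Li \cite{Li} and by Fang, Qiu, Xia, and Fu \cite{FQXF}.

\begin{theorem}[\cite{Li,FQXF}]\label{thm:exact}
Let $k\ge3$ and $r\ge2$. Over any finite base field, the least subpacketization of an $(n,k)$ RS code with a linear repair scheme of bandwidth $(n-1)l/r$ is $rQ_r(n)$. Here $Q_r(n)$ is the least product of $n$ pairwise coprime integers that are all at least $r$.
\end{theorem}

For fixed $r$, the prime number theorem gives $\ln Q_r(n)=(1+o(1))\,n\ln n$. Besides the constructions in Table~\ref{tab}, there is a reduction of the subpacketization in \cite{CV} for composite $r$, due to Wang et al.; see the account in \cite[Section~I]{Li}. The counting bounds in \cite{GW,ZLH} restrict the bandwidth when the symbol field is small, whereas our lower bound is independent of the field.

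\subsection{Linear repair in terms of polynomials}

Unless we say otherwise, subspaces, spans, and dimensions are over $F$, and subspaces are finite-dimensional. Let $\alpha_j\in E$ be the evaluation point of node $j$, and let $V_\rho$ be the space of polynomials in $E[x]$ of degree less than $\rho$. For $X\subseteq V_\rho$, write $X(j)=\{P(\alpha_j):P\in X\}$. If $A\subseteq E$ and $X$ lies in an $E$-vector space, then $AX$ denotes the span of the products of their elements.

\begin{theorem}[\cite{GW}]\label{thm:GW}
An $(n,k)$ RS code has a linear repair scheme of bandwidth at most $b$ if and only if, for each node $i$, there is a subspace $W_i\subseteq V_r$ of dimension $l$ with $W_i(i)=E$ and $\sum_{j\ne i}\dim W_i(j)\le b$.
\end{theorem}

\section{Repair Schemes with Smaller Subpacketization}\label{sec:upper}

Chowdhury and Vardy \cite{CV} give each node a window of consecutive digits in base $s$. Two nodes interfere mainly when their windows overlap. We instead give each node a set of $m\approx\log_2r$ quadratic irrationals, taken from a pool whose size need not grow with $n$. A finite field has only one quadratic extension, so we first build the scheme over a function field and then map it into a finite field.

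\begin{theorem}\label{thm:upper}
Let $F=\GF(q)$ and $r=n-k\ge2$. Put $m=\log_2r$ if $r$ is a power of $2$, and $m=\lceil\log_2r\rceil+1$ otherwise. Let $M\ge m$ be a prime, let $N=mM$, and let $0<\delta\le1$. There is an $(n,k)$ RS code with a linear repair scheme over $F$ such that
\[
l\le\frac{20r^3N2^N}{\delta}\,\bigl\lceil\log_q(n+2N)\bigr\rceil
\qquad\text{and}\qquad
b\le\Bigl(\bigl(1+\tfrac1M\bigr)^m+\delta\Bigr)\frac{(n-1)l}{r}.
\]
If $M\ge n$, then the term $(1+1/M)^m$ can be replaced by $1$.
\end{theorem}

For fixed $r$ and $\Delta>0$, a suitable prime $M=(1+o(1))\,mn/\Delta$ and $\delta=n^{-2}$ give
\[
b\le\frac{(n-1+\Delta)\,l}{r}\qquad\text{with}\qquad l\le2^{(1+o(1))m^2n/\Delta}.
\]
The case $\Delta=3r$ appears in Table~\ref{tab}.

\begin{corollary}\label{cor:upper}
Let $0<\eps\le1$. Over every finite field, \eqref{near} can be achieved with $l\le2^{O(\log^2r/\eps)}\log n$. Moreover,
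\[
\log\ell(n,k,\eps)=O\bigl(\min\{\log^2r/\eps,\ n\log r+\log(1/\eps)\}\bigr).
\]
\end{corollary}

\begin{proof}
Take $\delta=\eps/2$ and a prime $M$ between $3m/\eps$ and $6m/\eps$, so that $(1+1/M)^m\le e^{\eps/3}\le1+\eps/2$. Alternatively, take a prime $M$ between $n$ and $2n$. For the second assertion, use $q\ge n+2N$.
\end{proof}

We now prove Theorem~\ref{thm:upper}. A scheme over an extension of $F$ is also a scheme over $F$, with $l$ and $b$ both multiplied by the degree of the extension. We may therefore assume that $q\ge n+2N$.

Let $y$ be an indeterminate. Choose $c_1,\dots,c_N\in F\setminus\{0,-4\}$ with $c_s\notin\{c_{s'},c_{s'}+4\}$ for $s'<s$. In an algebraic closure of $F(y)$, choose $x_1,\dots,x_N,w$ satisfying
\begin{equation}\label{relations}
x_s^2+(y-c_s)x_s+(y-c_s)=0,\qquad w^r=y.
\end{equation}
The $s$th quadratic has discriminant $(y-c_s)(y-c_s-4)$. Hence the place $y=c_s$ is unramified in $F(y,x_1,\dots,x_{s-1})$, and the $s$th quadratic is an Eisenstein polynomial at any place above it. The same reasoning at $y=0$ applies to $w$. Thus $K=F(w,x_1,\dots,x_N)$ has degree $r2^N$ over $F(y)$, in every characteristic.

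Write $x_T=\prod_{s\in T}x_s$. The monomials $w^ux_T$ with $u\ge0$ form an $F$-basis of the domain $\cR=F[w,x_1,\dots,x_N]$. Give $w^ux_T$ the \emph{weight} $u+r|T|$, and let $\cR_D$ be the span of the monomials of weight at most $D$. By \eqref{relations}, $\cR_D\cR_{D'}\subseteq\cR_{D+D'}$. For $D\ge rN$ we have $\dim\cR_D=2^N(D+1-rN/2)$.

\begin{construction}
Let $\beta$ have degree $e=\lceil9r^3N2^N/\delta\rceil$ over $F$. Define an $F$-algebra homomorphism $\pi:\cR\to\GF(q^{2e})$ by sending $w$ to $\beta$ and each $x_s$ to a root of the corresponding quadratic. The symbol field is $E=\pi(\cR)$, so $e\le l\le2e$.

Number the nodes $0,\dots,n-1$, and identify $\{1,\dots,N\}$ with $\{0,\dots,m-1\}\times\GF(M)$. If $j=\sum_uj_uM^u$ in base $M$, put
\[
I_j=\Bigl\{\Bigl(t,\sum\nolimits_uj_ut^u\Bigr):0\le t<m\Bigr\},\qquad a_j=x_{I_j},\qquad\alpha_j=\pi(a_j)+\gamma_j.
\]
Here the $\gamma_j\in F$ are chosen one at a time to make the evaluation points $\alpha_j$ distinct.
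\end{construction}

Indexing nodes by the words of an auxiliary code is a device from \cite{RTGE}, and graphs of polynomials are used for RS repair in \cite{Li}.

\begin{claim}\label{clm:overlap}
For each $i$, we have $\sum_{j\ne i}2^{|I_i\cap I_j|}\le(n-1)(1+1/M)^m$. If $M\ge n$, the sum is $n-1$.
\end{claim}

\begin{proof}
Let $T\subseteq I_i$. Cut the nonnegative integers into consecutive blocks of length $M^{|T|}$. By interpolation, each block contains exactly one $j$ with $T\subseteq I_j$. So at most $\lceil n/M^{|T|}\rceil-1\le(n-1)/M^{|T|}$ nodes $j\ne i$ have this property. Now sum over $T$. If $M\ge n$, the sets $I_j$ are disjoint.
\end{proof}

\begin{claim}\label{clm:inject}
If $2^ND<l$, then $\pi$ is injective on $\cR_D$.
\end{claim}

\begin{proof}
Suppose that $0\ne f\in\cR_D$ and $\pi(f)=0$. For large $D'$, the map $\pi:\cR_{D+D'}\to E$ is onto and vanishes on $f\cR_{D'}$. Since $\cR$ is a domain, $l\le\dim\cR_{D+D'}-\dim\cR_{D'}=2^ND$.
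\end{proof}

Fix a failed node $i$. Put $p=2^m$, $a=a_i$, and $K_i=F(y,x_s:s\notin I_i)$. A nontrivial automorphism of $F(y,x_1,\dots,x_N)$ over $K_i$ replaces $x_s$ by $-x_s-(y-c_s)$ for $s$ in a nonempty set $T\subseteq I_i$. The image of $a$ then involves $x_{I_i\setminus T}$ with a nonzero coefficient, so it differs from $a$. Hence $a$ has degree $p$ over $K_i$, and
\begin{equation}\label{list}
1,a,\dots,a^{p-1},\quad w,aw,\dots,a^{p-1}w,\quad\dots,\quad w^{r-1},\dots,a^{p-1}w^{r-1}
\end{equation}
is a basis of $K$ over $K_i$. Over finite fields, splittings like the next one are due to \cite{TYB,QFXF}. Our choice of $p$ permits a short proof.

\begin{claim}\label{clm:split}
There is a set $\Sigma$ of $p$ elements, each a sum of at most two members of \eqref{list}, such that $\{a^z\sigma:\sigma\in\Sigma,\ 0\le z<r\}$ is a basis of $K$ over $K_i$.
\end{claim}

\begin{proof}
Cut \eqref{list} into $p$ segments of length $r$. If a segment involves a single power of $w$, put its first member into $\Sigma$. The elements $a^z\sigma$ are then the members of that segment. If a segment involves both $w^u$ and $w^{u+1}$, use $\sigma=a^{p-r}w^u+w^{u+1}$. This case occurs only when $p\ge2r$, so both neighboring segments are of the first kind. Each $a^z\sigma$ is a member of the segment plus a member of a neighboring segment, and every member of the segment occurs. Thus the $rp$ elements $a^z\sigma$ span $K$.
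\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\Lambda=N+2mp$. Since $p<4r$, we have $\Lambda+1\le9rN$, and so $L=\lfloor l/(r2^N)\rfloor-\Lambda$ is positive. Let $\mathcal B$ consist of the $2^{N-m}L$ monomials $y^ux_T$ with $0\le u<L$ and $T\cap I_i=\emptyset$. They lie in $K_i$. Consider the $r2^NL$ polynomials
\begin{equation}\label{polys}
\pi(f\sigma)\,(x-\gamma_i)^z,\qquad f\in\mathcal B,\quad\sigma\in\Sigma,\quad0\le z<r.
\end{equation}

Their values at $\alpha_i$ are $\pi(f\sigma a^z)$. By Claim~\ref{clm:split}, the elements $f\sigma a^z$ are independent over $F$. Their weights are less than $r(L+\Lambda)\le l/2^N$, so by Claim~\ref{clm:inject} the values are independent too. Add constant polynomials to complete the values to a basis of $E$, and let $W_i$ be the span of all these polynomials. The number of added constants is at most $r2^N(\Lambda+1)\le\delta l/r$.

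Now let $j\ne i$. Each $f\cdot(a_j+\gamma_j-\gamma_i)^z$ is a combination of monomials $y^ux_T$ with $u<L+\Lambda$ and $T\cap(I_i\setminus I_j)=\emptyset$. The values of \eqref{polys} at $\alpha_j$ therefore span a space of dimension at most
\[
p\cdot2^{N-m+|I_i\cap I_j|}(L+\Lambda)\le2^{|I_i\cap I_j|}\,l/r.
\]
Hence $\dim W_i(j)\le(2^{|I_i\cap I_j|}+\delta)\,l/r$. Claim~\ref{clm:overlap} and Theorem~\ref{thm:GW} give the bound on $b$, and $l\le2e\le20r^3N2^N/\delta$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $r\ge2$ there is an $n_0$ such that, if $n\ge n_0$ and $0<\eps\le1/n_0$, then every $(n,n-r)$ RS code with a linear repair scheme satisfying \eqref{near} has
\[
\ln l\ge c\,\min\Bigl\{\frac{\ln^2r}{\eps},\ n\ln r\Bigr\}.
\]
\end{theorem}

When $\eps=0$, the repair spaces are vector spaces over subfields of $E$, and the lower bounds in \cite{TYB,Li,FQXF} come from the degrees of those subfields. When $\eps>0$, such subfields need not exist. We show instead that products of certain small subspaces of $E$ grow rapidly.

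We use only the spaces $W_i$ of Theorem~\ref{thm:GW}. Adjoining one transcendental to both $F$ and $E$ preserves all their dimensions. Thus, in the proof of Theorem~\ref{thm:lower} and in the appendices, \emph{we assume that $F$ is infinite}. Put $g=\lceil3r/4\rceil$.

\begin{proposition}\label{prop:key}
Under the hypotheses of Theorem~\ref{thm:lower}, there are nonzero subspaces $A_j\subseteq E$ of dimension at most $g$, one for each node, with the following property. For at least half of the nodes $i$, some nonzero subspace $X_i\subseteq V_r$ satisfies
\[
\avg_{j\ne i}\dim A_jX_i\le(1+450\eps)\dim X_i
\qquad\text{and}\qquad
\dim A_iX_i\ge\bigl(g-\tfrac18\bigr)\dim X_i.
\]
\end{proposition}

Most of the work in the appendices goes into making the constant $450$ independent of $r$. To deduce the theorem we use an argument of Petridis \cite{Petridis}, which Lecouvey \cite{Lecouvey} carried over to field extensions.

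A function $\psi$ on subspaces is \emph{submodular} if $\psi(X+Y)+\psi(X\cap Y)\le\psi(X)+\psi(Y)$. Examples are $\pm\dim X$, $\dim X(j)$, and $\dim AX$. For submodular $\psi$, induction gives
\begin{equation}\label{submod}
\psi(Y_1+\dots+Y_t)\le\psi(Y_1)+\sum_{s=2}^t\bigl(\psi(Y_s)-\psi(Z_s)\bigr),\qquad Z_s=Y_s\cap(Y_1+\dots+Y_{s-1}).
\end{equation}

\begin{lemma}\label{lem:petridis}
Let $A,U\subseteq E$ be nonzero subspaces, and let $X$ be a subspace of an $E$-vector space.
\begin{enumerate}
\item[(a)] Let $\psi$ be submodular and invariant under multiplication by $E^*$. If $\psi(X)\le\psi(Y)$ for all $Y\subseteq X$, then $\psi(UX)\le\psi(X)$.
\item[(b)] $\dim U\cdot\dim AX\le\dim AU\cdot\dim UX$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{submod} to the spaces $uX$, with $u$ running over a basis of $U$. For (b), choose $0\ne U'\subseteq U$ minimizing $\kappa=\dim AU'/\dim U'$, and put $\psi(Y)=\dim AY-\kappa\dim Y$. For $P$ in a basis of $X$, the function $\psi$ vanishes on $U'P$ and is nonnegative on its subspaces. So \eqref{submod} gives $\psi(U'X)\le0$, and $\dim AX\le\dim AU'X\le\kappa\dim UX$.
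\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\sigma=450\eps$, and call the nodes $i$ in Proposition~\ref{prop:key} \emph{good}. For good $i$, let $X_i'\subseteq X_i$ minimize
\[
\psi(Y)=\avg_{j\ne i}\dim A_jY-(1+2\sigma)\dim Y.
\]
Then $-2\sigma\dim X_i'\le\psi(X_i')\le-\sigma\dim X_i$, so $\dim X_i'\ge\frac12\dim X_i$. The proposition forces $\dim A_i=g$, and the multiplication map $A_i\otimes X_i\to A_iX_i$ has kernel of dimension at most $\frac18\dim X_i$. Hence
\begin{equation}\label{gain}
\dim A_iX_i'\ge\bigl(g-\tfrac14\bigr)\dim X_i'\ge\sqrt r\,\dim X_i'.
\end{equation}
On the other hand, Lemma~\ref{lem:petridis}(a) gives
\begin{equation}\label{slow}
\avg_{j\ne i}\dim A_jUX_i'\le(1+2\sigma)\dim UX_i'\qquad\text{for all nonzero }U\subseteq E.
\end{equation}

Let $j_1,j_2,\dots$ be independent uniformly random nodes, and put $U_0=F$ and $U_t=A_{j_1}\cdots A_{j_t}$. Let $0\le t\le t_0=\min\{n/2,\ \ln r/(8\sigma)\}$. With probability at least $1/4$, the node $i=j_{t+1}$ is good and differs from $j_1,\dots,j_t$. Conditioned on this event and on $i$, the nodes $j_1,\dots,j_t$ are independent and uniform among the nodes other than $i$. So \eqref{slow} bounds the conditional expectation of $\dim U_tX_i'$ by
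\[
(1+2\sigma)^t\dim X_i'\le r^{1/4}\dim X_i'.
\]
By Lemma~\ref{lem:petridis}(b), \eqref{gain}, and Jensen's inequality, the conditional expectation of $\ln(\dim U_{t+1}/\dim U_t)$ is at least $\frac14\ln r$. This logarithm is never negative, so its unconditional expectation is at least $\frac1{16}\ln r$. Since $\dim U_t\le l$ for all $t$, summing over $t$ gives $\ln l\ge\frac1{16}t_0\ln r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The upper bound follows from Corollary~\ref{cor:upper} and Theorem~\ref{thm:exact}. If $\eps\ge\ln r/n$, the lower bound is Theorem~\ref{thm:lower}. Otherwise, that theorem gives $\ln l\ge cn\ln r$. If $rb=(n-1)l$, then Theorem~\ref{thm:exact} gives $\ln l=\Omega(n\ln n)$. If not, then $1\le rb-(n-1)l\le\eps nl$. Hence $\ln(1/\eps)\le\ln l+\ln n$, and $n\ln r+\ln(1/\eps)=O(\ln l)$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:key}}\label{app:A}

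In both appendices, $r$ is fixed and constants in $O(\cdot)$ depend only on $r$. The notation $o(\cdot)$ refers to $n\to\infty$ and $\eps\to0$, with no relation assumed between the two.

\subsection{Spaces of small defect}

For $X\subseteq V_\rho$ and a set $J$ of nodes, define
\[
e_j(X)=\dim X(j)-\frac{\dim X}{\rho},\qquad\theta_J^\rho(X)=\rho\avg_{j\in J}e_j(X).
\]
The \emph{defect} $\theta^\rho_J$ is submodular and invariant under $E^*$. We omit the superscript when it is $\rho$.

\begin{lemma}\label{lem:deviation}
If $|J|\ge2\rho$, then $\avg_{j\in J}|e_j(X)|\le3\theta_J(X)/\rho$. In particular, $\theta_J(X)\ge0$.
\end{lemma}

\begin{proof}
Evaluation at $\rho$ points is injective on $V_\rho$, so any $\rho$ of the $e_j$ have nonnegative sum. Hence fewer than $\rho$ of them are negative. Let their sum be $-\eta$. They can be completed to $\rho$ terms in two disjoint ways, so the other terms sum to at least $2\eta$. Thus $\sum e_j\ge\eta$, and $\sum|e_j|=\sum e_j+2\eta\le3\sum e_j$.
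\end{proof}

Put $\dist(X,Y)=\dim(X+Y)-\dim(X\cap Y)$, and write $X\sim_\xi Y$ if $\dist(X,Y)=O(\xi)$. This relation is preserved by boundedly many sums and intersections, and by linear images and preimages. For $S\subseteq E$ and $c\in E$, put $\partial_S(c)=\dim(S+cS)-\dim S$. Then $\partial_S$ vanishes on $F$, and
\begin{equation}\label{boundary}
\max\{\partial_S(c+c'),\,\partial_S(cc')\}\le\partial_S(c)+\partial_S(c'),\qquad\partial_S(1/c)=\partial_S(c).
\end{equation}

Let $L:E^u\to E^v$ be a matrix of bounded size whose entries have $\partial_S=O(\xi)$. Then $L(S^u)$ lies in $S^v$ up to $O(\xi)$ dimensions. By \eqref{boundary} and Cramer's rule, the same holds for a one-sided inverse of $L$ if $L$ has full rank. Hence $L(S^u)\sim_\xi S^v$ if $L$ is onto, and $L^{-1}(S^v)\sim_\xi S^u$ if $L$ is injective.

We identify $S^\rho$ with the polynomials in $V_\rho$ that have coefficients in $S$. For $X\subseteq V_\rho$ and a node $j$, put
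\[
X/j=\{P\in V_{\rho-1}:(x-\alpha_j)P\in X\}.
\]
This space has dimension $\dim X-\dim X(j)$. By the preceding paragraph,
\begin{equation}\label{rules}
X\sim_\xi S^\rho\ \text{ and }\ \partial_S(\alpha_j)=O(\xi)\quad\Longrightarrow\quad X(j)\sim_\xi S\ \text{ and }\ X/j\sim_\xi S^{\rho-1}.
\end{equation}
The next lemma is an approximate form of the alignment arguments in \cite{TYB,Li,FQXF}.

\begin{lemma}\label{lem:standard}
Let $2\le\rho\le r$ and $\rho+2\le|J|\le2r+1$, and suppose that three of the points $\alpha_j$ with $j\in J$ lie in $F$. Let $X\subseteq V_\rho$, let $\xi=\sum_{j\in J}|e_j(X)|$, and let $S=X(j_0)$ for some $j_0\in J$. Then $X\sim_\xi S^\rho$, and $\partial_S(\alpha_j)=O(\xi)$ for all $j\in J$.
\end{lemma}

\begin{proof}
For $I\subseteq J$ of size $\rho-1$, put $P_I=\prod_{a\in I}(x-\alpha_a)$ and $S_I=\{c\in E:cP_I\in X\}$. Then
\[
\dim S_I\ge\dim X-\sum_{a\in I}\dim X(a)\ge\frac{\dim X}{\rho}-\xi.
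\]
So for $j\in J\setminus I$, the inclusion $P_I(\alpha_j)S_I\subseteq X(j)$ has codimension $O(\xi)$. For $j,j'\in J\setminus I$ we get
\[
X(j)\sim_\xi\frac{P_I(\alpha_j)}{P_I(\alpha_{j'})}\,X(j').
\]
In particular, every $X(j')$ is close to a scalar multiple of $S$. Comparing two sets $I$ that differ in one element shows that every cross-ratio of four points of $J$ has $\partial_S=O(\xi)$. Each $\alpha_j\notin F$ is a fractional linear function over $F$ of its cross-ratio with the three points in $F$. So \eqref{boundary} gives $\partial_S(\alpha_j)=O(\xi)$, and therefore $S_I\sim_\xi S$.

Finally, let $I$ run over the $(\rho-1)$-subsets of a fixed $\rho$-set. The $P_I$ then form an $E$-basis of $V_\rho$, and $X\sim_\xi\bigoplus S_IP_I\sim_\xi\bigoplus SP_I\sim_\xi S^\rho$.
\end{proof}

\subsection{An extremal space}

Put $d=l/r$. For a node $i$, let $H$ be the set of the other nodes, and define
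\[
\mu(\rho,X)=\Bigl|\frac{\dim X}\rho-d\Bigr|+\dim X-\dim X(i).
\]
Choose $1\le\rho\le r$ and $X_0\subseteq V_\rho$ to minimize
\begin{equation}\label{objective}
\theta_H^\rho(X_0)+4\eps d\,(r-\rho)+\eps^{1/2}\mu(\rho,X_0).
\end{equation}
The minimum exists because \eqref{objective} takes finitely many values. Its three terms are nonnegative, and by \eqref{near} the pair $(r,W_i)$ gives a value of at most $r\eps d$. Writing $\theta_0=\theta_H(X_0)$, we obtain
\begin{equation}\label{first}
\theta_0\le r\eps d,\qquad\rho\ge g\ge2,\qquad\mu(\rho,X_0)=o(d).
\end{equation}
Note also that $\rho-1\ge g-1\ge r/2$.

Choose a random sequence of $2r$ distinct nodes, the same for all $i$. For a given $i$, let $J$ consist of its first $2\rho$ members. Call $i$ \emph{good} if it is not in the sequence and $\theta_J(X_0)\le4r\eps d$. Given that $i$ is not in the sequence, $\theta_J(X_0)$ has expectation $\theta_0$. By Markov's inequality, $i$ is good with probability at least $\frac34(1-2r/n)\ge\frac12$. Fix a sequence for which at least half of the nodes are good. Call its first member $\ast$, and let $R$ consist of the next $g$ members. Thus $R\cup\{\ast\}\subseteq J$ for every $i$.

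Since $F$ is infinite, some fractional linear map over $E$ sends the first three points of the sequence into $F$ and sends no evaluation point to $\infty$. Substituting its inverse and clearing the denominator gives an $E$-linear automorphism of each $V_\rho$, which only rescales the value at each node. The quantities above are unchanged, so we may assume that these three points lie in $F$. Now define
\[
y_a(x)=\frac{\alpha_\ast-\alpha_a}{x-\alpha_a}\quad(a\in R),\qquad
A_j=\begin{cases}\langle y_a(\alpha_j):a\in R\rangle&\text{if }j\notin R,\\F&\text{if }j\in R.\end{cases}
\]

Fix a good node $i$, and put $S_0=X_0(\ast)$. By Lemmas~\ref{lem:deviation} and~\ref{lem:standard}, $X_0\sim_{\eps d}S_0^\rho$ and $\partial_{S_0}(\alpha_j)=O(\eps d)$ for $j\in J$. Suppose that $\rho'\in\{\rho-1,\rho\}$, that $\xi\ge\eps d$, and that $Y\subseteq V_{\rho'}$ satisfies $Y\sim_\xi S_0^{\rho'}$. Since $\mu(\rho',S_0^{\rho'})\le\mu(\rho,S_0^\rho)$, we have $\mu(\rho',Y)\le\mu(\rho,X_0)+O(\xi)$. The minimality of \eqref{objective} therefore gives
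\begin{equation}\label{nearmin}
\theta_H^{\rho'}(Y)\ge\theta_0-4\eps d\,(\rho-\rho')-O(\eps^{1/2}\xi).
\end{equation}

The next lemma, proved in Appendix~\ref{app:B}, controls the spaces $A_j$ for $j\in J$. We then use \eqref{nearmin} to pass from these few nodes to a typical node.

\begin{lemma}\label{lem:height}
If $n_0$ is large enough, there is a subspace $X\subseteq V_\rho$ such that
\begin{gather}
\dist(X,X_0)\le\eps^{2/3}d,\qquad\theta_H(X)\le\theta_0+\frac{5\eps d}{r},\qquad\theta_J(X)\le5r\eps d,\label{clean}\\
\sum_{j\in J\setminus(R\cup\{\ast\})}\bigl(\dim A_jX(j)-\dim X(j)\bigr)\le181\,r\eps d.\label{reference}
\end{gather}
\end{lemma}

\subsection{Completing the proof}

We show that $X_i=X$ satisfies Proposition~\ref{prop:key}. Put
\[
S=X(\ast),\qquad d'=\dim X/\rho,\qquad e_j=e_j(X),\qquad\xi_j=\eps d+|e_j|.
\]
By \eqref{first} and \eqref{clean}, $d'=(1+o(1))d$. Lemma~\ref{lem:deviation} gives $\sum_{j\in J}|e_j|\le30r\eps d$ and $\avg_{j\in H}\xi_j=O(\eps d)$. Lemma~\ref{lem:standard}, applied to $J$ and to $J\cup\{j\}$, gives $X\sim_{\eps d}S^\rho$ and $\partial_S(\alpha_j)=O(\xi_j)$ for all $j\in H$. Since $\dist(S,S_0)\le\eps^{2/3}d$, inequality \eqref{nearmin} implies, uniformly in $\xi\ge\eps d$, that
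\begin{equation}\label{nearmin2}
Y\sim_\xi S^{\rho'}\quad\Longrightarrow\quad\theta_H^{\rho'}(Y)\ge\theta_0-4\eps d\,(\rho-\rho')-o(\xi).
\end{equation}

\begin{claim}\label{clm:own}
$\avg_{j\in H}\dim A_jX(j)\le d'+434\eps d$.
\end{claim}

\begin{proof}
Label the nodes of $R$ as $1,\dots,g$. For $a\in R$ put $Y_a=(\alpha_\ast-\alpha_a)(X/a)$. Let $Y=\sum_aY_a$, and define $Z_2,\dots,Z_g$ as in \eqref{submod}. Then
\[
\dim Y=\sum_{a=1}^g\dim Y_a-\sum_{a=2}^g\dim Z_a,\qquad\dim Y_a=(\rho-1)d'-e_a.
\]
By \eqref{rules}, $Z_a\sim_{\eps d}S^{\rho-1}$. For $j\notin R$ we have $Y_a(j)\subseteq y_a(\alpha_j)X(j)$. So $Z_a(j)$ lies in the intersection of $y_a(\alpha_j)X(j)$ with the sum of its predecessors, and
\[
\dim A_jX(j)\le g\dim X(j)-\sum_{a=2}^g\dim Z_a(j).
\]
For the $g$ nodes $j\in R$, both sides equal $d'+O(\eps d)$, so these nodes affect the average over $H$ by $o(\eps d)$. Averaging, and then using \eqref{first}, \eqref{clean}, and \eqref{nearmin2}, we get
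\begin{align*}
(\rho-1)\avg_{j\in H}\dim A_jX(j)-\dim Y
&\le\sum_{a=1}^g\bigl(\theta_H(X)+e_a\bigr)-\sum_{a=2}^g\theta_H^{\rho-1}(Z_a)+o(\eps d)\\
&\le\theta_0+(4g+1)\eps d+\sum_{a\in R}e_a+o(\eps d)\\
&\le6r\eps d+\sum_{a\in R}e_a.
\end{align*}
Choose $T\subseteq J\setminus(R\cup\{\ast\})$ of size $\rho-1$. Since $Y\subseteq V_{\rho-1}$, inequality \eqref{reference} gives
\[
\dim Y\le\sum_{j\in T}\dim A_jX(j)\le(\rho-1)d'+\sum_{j\in T}e_j+181r\eps d.
\]
The claim follows because $(6+30+181)\,r/(\rho-1)\le434$.
\end{proof}

\begin{claim}\label{clm:transfer}
For $j\in H\setminus R$, we have $\frac1\rho\dim A_jX\le\dim A_jX(j)+9\eps d+o(\xi_j)$.
\end{claim}

\begin{proof}
The space $X'=A_jX$ is a sum of $g$ scalar multiples of $X$. These multiples, their sum, and the intersections in \eqref{submod} are all $\sim_{\xi_j}S^\rho$. By \eqref{submod}, \eqref{clean}, and \eqref{nearmin2},
\[
\theta_H(X')\le\theta_0+5\eps d+o(\xi_j).
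\]
At each node other than $j$, the values of $X'/j$ span no more dimensions than those of $X'$. At $j$ they span at most $O(\xi_j)$ more, by \eqref{rules}. Hence
\[
\theta_H^{\rho-1}(X'/j)\le\theta_H(X')-\frac{\dim X'}\rho+\dim X'(j)+o(\xi_j).
\]
By \eqref{rules} and \eqref{nearmin2}, the left side is at least $\theta_0-4\eps d-o(\xi_j)$. The claim follows since $X'(j)=A_jX(j)$.
\end{proof}

Average Claim~\ref{clm:transfer} over $j$; the nodes of $R$ again contribute an error of $o(\eps d)$. Together with Claim~\ref{clm:own}, this gives
\[
\avg_{j\in H}\dim A_jX\le\rho\,(d'+444\eps d)\le(1+450\eps)\dim X,
\]
which is the first inequality of the proposition.

For the second, put $\Gamma_a=y_a(x)\prod_{a'\in R}(x-\alpha_{a'})$. These polynomials form an $E$-basis of $V_g$. So $\sum_aS\,\Gamma_a$ has dimension $g\dim S$ and is $\sim_{\eps d}S^g$. Now $S^g\subseteq S^\rho$, the space $S^\rho$ is within $o(d)$ of $X_0$, and by \eqref{first} evaluation at $\alpha_i$ has kernel of dimension $o(d)$ on $X_0$. Evaluating $\sum_aS\,\Gamma_a$ at $\alpha_i$ therefore gives $\dim A_iS=g\dim S-o(d)$. Since $X\sim_{\eps d}S^\rho$, we conclude that $\dim A_iX=(g-o(1))\dim X$. \qed

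\section{Proof of Lemma~\ref{lem:height}}\label{app:B}

We construct a height function on subspaces, bound the height of a space of determinants, and compare it with the heights of the $A_j$. Abstract heights of this kind are studied in the theory of globally valued fields \cite{GVF}. We prove the properties that we need.

Suppose that the lemma fails along a sequence of instances with $n\to\infty$ and $\eps\to0$. Fix a nonprincipal ultrafilter. All limits are taken along it, and statements about the instances are meant for almost all of them. We may assume that $\rho$ is constant, and we label $J$ as $\{0,\dots,\nu-1\}$ in the order of the chosen sequence of nodes, where $\nu=2\rho$.

Let $\bF$ be the ultraproduct of the fields $F$. Let $K=\bF(\alpha_j:j\in J)$, inside the ultraproduct of the fields $E$. The nonzero finite-dimensional $\bF$-subspaces of $K$ form a commutative monoid $\mathcal M$ under multiplication. Each $C\in\mathcal M$ determines a subspace of $E$ in almost every instance, compatibly with products and inclusions. This subspace is spanned by boundedly many rational functions of bounded degree in the $\alpha_j$, so \eqref{boundary} applies to them.

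\subsection{A height function}

In each instance, let $X_1\subseteq X_0$ minimize the submodular function
\[
\psi(Y)=\theta_H(Y)+\frac{\theta_J(Y)}{r^2}-\eps^{1/4}\dim Y.
\]

\begin{claim}\label{clm:clean}
For each $C\in\mathcal M$, the space $X=CX_1$ satisfies \eqref{clean}.
\end{claim}

\begin{proof}
From $\psi(X_1)\le\psi(X_0)$ we get $\dist(X_1,X_0)=O(\eps^{3/4}d)$. Also $\dist(CX_0,X_0)=O_C(\eps d)$, by \eqref{boundary} and $X_0\sim_{\eps d}S_0^\rho$. These two estimates give the first condition. By Lemma~\ref{lem:petridis}(a), $\psi(X)\le\psi(X_1)\le\psi(X_0)$. Since $\dim X\le\dim CX_0\le\dim X_0+O_C(\eps d)$, this yields
\[
\theta_H(X)+\frac{\theta_J(X)}{r^2}\le\theta_0+\frac{4\eps d}r+o(\eps d).
\]
The other two conditions follow, because $\theta_J(X)\ge0$ and, by \eqref{nearmin}, $\theta_H(X)\ge\theta_0-o(\eps d)$.
\end{proof}

It remains to find one $C$ for which \eqref{reference} holds. In this appendix put $S=X_1(\ast)$. By Claim~\ref{clm:clean}, Lemmas~\ref{lem:deviation} and~\ref{lem:standard}, and \eqref{rules},
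\begin{equation}\label{uniform}
CX_1\sim_{\eps d}(CS)^\rho,\qquad CX_1(j)\sim_{\eps d}CS,\qquad\partial_{CS}(\alpha_j)=O(\eps d)\qquad(j\in J),
\end{equation}
\emph{with constants independent of $C$}. Write
\[
[Y:Y']=\lim\frac{\dim Y-\dim Y'}{\eps d}.
\]
For fixed $A\in\mathcal M$, the function $C\mapsto[CAS:CS]$ is nonnegative, and it is bounded by \eqref{uniform} and \eqref{boundary}.

By the Markov--Kakutani theorem, every commutative monoid has an invariant mean. That is, there is a positive linear functional $\Mean$ on the bounded functions $f:\mathcal M\to\mathbb R$ with $\Mean(1)=1$ and $\Mean_Cf(CA)=\Mean_Cf(C)$ for all $A$. Define
\[
h(A)=\Mean_C\,[CAS:CS].
\]
Then $h$ is nonnegative, is monotone under inclusion, and vanishes on one-dimensional spaces. Invariance gives $h(AB)=h(A)+h(B)$. Since $C\mapsto[CX_1(j):CS]$ is bounded, invariance also gives
\begin{equation}\label{same}
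h(A)=\Mean_C\,[CAX_1(j):CX_1(j)]\qquad(j\in J).
\end{equation}

Below, a \emph{valuation} is a Krull valuation of $K$ that is trivial on $\bF$, and $v(A)$ is the least value of $v$ on $A$. Note that $v(AB)=v(A)+v(B)$.

\begin{claim}\label{clm:valuation}
If $A,B\in\mathcal M$ and $v(B)\le v(A)$ for every valuation $v$, then $h(A)\le h(B)$.
\end{claim}

\begin{proof}
Let $0\ne a\in A$. If $a^{-1}B$ generated a proper ideal of the ring $\bF[a^{-1}B]$, Chevalley's extension theorem would give a valuation with $v(B)>v(a)$. Hence $a^t\in\sum_{s=1}^tB^sa^{t-s}$ for some $t$, where the powers denote products in $\mathcal M$. So $D_a=(B+\bF a)^{t-1}$ satisfies $aD_a\subseteq BD_a$. If $D$ is the product of the $D_a$ over a basis of $A$, then $AD\subseteq BD$. Now apply $h$.
\end{proof}

\begin{claim}\label{clm:det}
Let $B\subseteq K^\nu$ be a finite-dimensional $\bF$-subspace that spans $K^\nu$ over $K$. Let $\det B$ be the span of the determinants of $\nu$-tuples from $B$. Then $\Mean_C\,[CSB:(CS)^\nu]\ge h(\det B)$.
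\end{claim}

\begin{proof}
The function under the mean is bounded, by \eqref{uniform}. Let $D_0=\bF$, and let $D_s\in\mathcal M$ be spanned by the determinants formed from the first $s$ coordinates of $s$ vectors in $B$. By cofactor expansion, each such determinant is the $s$th coordinate of a vector in $D_{s-1}B$ whose earlier coordinates vanish.

Put $\Pi=D_0D_1\cdots D_{\nu-1}$, and let $\Pi_s$ be this product with $D_{s-1}$ replaced by $D_s$. Filtering by the first nonzero coordinate gives $\dim C\Pi SB\ge\sum_{s=1}^\nu\dim C\Pi_sS$. Replace $C$ by $C\Pi$ under the mean. The mean is then seen to be at least
\[
\sum_{s=1}^\nu\bigl(h(\Pi_s)-h(\Pi)\bigr)=\sum_{s=1}^\nu\bigl(h(D_s)-h(D_{s-1})\bigr)=h(\det B).\qedhere
\]
\end{proof}

\subsection{Vandermonde determinants}

For $T\subseteq J$, let $\Delta_T$ be the product of the differences $\alpha_a-\alpha_{a'}$ over $a>a'$ in $T$. Define members of $\mathcal M$ by
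\[
U=\bigl\langle\Delta_T\Delta_{J\setminus T}:|T|=\rho\bigr\rangle,\qquad
B_j=\Bigl\langle\frac{\alpha_a-\alpha_{a'}}{(\alpha_j-\alpha_a)(\alpha_j-\alpha_{a'})}:a,a'\in J\setminus\{j\},\ a\ne a'\Bigr\rangle.
\]

\begin{claim}\label{clm:U}
$h(U)\le20r$.
\end{claim}

\begin{proof}
For $t\in\bF$, define $\Phi_t:V_\rho\oplus V_\rho\to E^J$ by
\[
\Phi_t(P,Q)=\bigl(P(\alpha_j)+t^{2^j}Q(\alpha_j)\bigr)_{j\in J}.
\]
By Laplace expansion, $u(t)=\det\Phi_t$ is a polynomial in $t$ of degree less than $2^\nu$. Its nonzero coefficients are the generators of $U$, up to sign.

Suppose that $u(t)u(t')\ne0$. Put $G=\Phi_t^{-1}\Phi_{t'}$ and $\Lambda=CX_1\oplus CX_1$. Both $\Phi_t$ and $\Phi_{t'}$ embed $\Lambda$ in $\bigoplus_{j\in J}CX_1(j)$, with codimension $2\theta_J(CX_1)\le10r\eps d$. Hence $[\Lambda+G\Lambda:\Lambda]\le10r$, and by iteration $[\Lambda+G^s\Lambda:\Lambda]\le10rs$ for $s\ge1$. By \eqref{uniform}, the space $B=\bF^\nu+G^s\bF^\nu$ satisfies
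\[
[CSB:(CS)^\nu]\le10rs+O(1),
\]
uniformly in $C$ and $s$. Since $\det B$ contains $1$ and $(u(t')/u(t))^s$, Claims~\ref{clm:valuation} and~\ref{clm:det} give $s\,h(\langle u(t),u(t')\rangle)\le10rs+O(1)$. Letting $s\to\infty$, we get
\begin{equation}\label{pair}
h\bigl(\langle u(t),u(t')\rangle\bigr)\le10r.
\end{equation}

Now take $\kappa=2^{\nu+1}$ distinct elements $t_s\in\bF$ with $u_s=u(t_s)\ne0$. For a valuation $v$, put $\eta_s=v(u_s)-v(U)\ge0$. Divide $u$ by a coefficient of least valuation and pass to the residue field. The result is a nonzero polynomial of degree less than $2^\nu$, so at most $\kappa/2$ of the $\eta_s$ are nonzero. Thus $\sum_{s,s'}\min(\eta_s,\eta_{s'})\le\frac\kappa2\sum_s\eta_s$, which is to say
\[
\sum_{s,s'}v\bigl(\langle u_s,u_{s'}\rangle\bigr)\le\frac{\kappa^2}2\,v(U)+\frac\kappa2\sum_sv(u_s).
\]
By Claim~\ref{clm:valuation} and \eqref{pair}, $\frac{\kappa^2}2h(U)\le10r\kappa^2$.
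\end{proof}

The last claim is modeled on the comparison of boundary coefficients of divisors on $\overline M_{0,\nu}$, where the $B_j$ correspond to Kapranov's linear systems.

\begin{claim}\label{clm:compare}
$\sum_{j\in J}h(B_j)\le9h(U)$.
\end{claim}

\begin{proof}
Fix a valuation $v$, and work in the divisible hull of its value group. Consider the balls $I\subseteq J$ with $|I|\ge2$ in the ultrametric that $v$ induces on the points $\alpha_j$. Any two balls are nested or disjoint, and
\[
v(\alpha_a-\alpha_{a'})=\sum_{I\ni a,a'}w_I
\]
for weights $w_I$ that are nonnegative when $I\ne J$. In particular, $v(\Delta_J)=\sum_Iw_I\binom{|I|}2$. Put
\[
\omega(s)=\frac{s(\nu-s)}{\nu-1},\qquad\Omega=\sum_{|I|\le\nu-2}w_I\,\omega(|I|).
\]

Order $J$ so that every ball is an interval, and let $T$ consist of every second node. A ball of size $s$ then contributes $w_I\lfloor(s-1)^2/4\rfloor$ to $v(\Delta_T\Delta_{J\setminus T})$. We have
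\[
\Bigl\lfloor\frac{(s-1)^2}4\Bigr\rfloor-\frac{\nu-2}{2(\nu-1)}\binom s2=-\frac{\omega(s)-\mathbf 1_{s\text{ odd}}}4.
\]
This vanishes for $s=\nu-1$ and $s=\nu$. For $2\le s\le\nu-2$ it is at most $-\omega(s)/9$, because $\omega(s)\ge9/5$ when $s$ is odd and in this range. Therefore
\begin{equation}\label{vU}
v(U)-\frac{\nu-2}{2(\nu-1)}\,v(\Delta_J)\le-\frac\Omega9.
\end{equation}

Next consider the coefficient of $w_I$ in the valuation of a generator of $B_j$. It is at least $-1$ if $j\in I$, and at least $0$ if $j\notin I$. It equals $-1$ if $I=J$, and it equals $1$ if $I=J\setminus\{j\}$. Since $-s+\frac2{\nu-1}\binom s2=-\omega(s)$ and $\omega(\nu-1)=1$, we get
\begin{equation}\label{vB}
\sum_{j\in J}v(B_j)+\frac2{\nu-1}\,v(\Delta_J)\ge-\Omega.
\end{equation}
By \eqref{vU} and \eqref{vB}, $9v(U)\le\sum_jv(B_j)+\lambda v(\Delta_J)$ for a rational number $\lambda$ that does not depend on $v$. Clear denominators and apply Claim~\ref{clm:valuation}, noting that $h(\bF\Delta_J)=0$.
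\end{proof}

For $j\in J\setminus(R\cup\{\ast\})$ we have $A_j\subseteq(\alpha_j-\alpha_\ast)B_j$. By \eqref{same} and Claims~\ref{clm:U} and~\ref{clm:compare},
\[
\Mean_C\sum_{j\in J\setminus(R\cup\{\ast\})}[CA_jX_1(j):CX_1(j)]\le\sum_{j\in J}h(B_j)\le180r.
\]
So for some $C$ the sum under the mean is less than $181r$. For this $C$, the space $X=CX_1$ satisfies both \eqref{clean} and \eqref{reference} in almost every instance. This contradicts the choice of the instances and proves Lemma~\ref{lem:height}. \qed

\end{document}
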